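\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fut}[1]{#1{\uparrow}}

\begin{document}

\title{A Short Proof of Clock Minimization for Timed Automata up to Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Guha, Narayan and Arun-Kumar gave a doubly exponential algorithm that turns a
timed automaton into a timed bisimilar one with as few clocks as possible. We
give a short proof of their theorem. We add $k$ new clocks to the region graph,
keep the nodes at which the new clocks determine the behaviour, and prune dead
ends. A convexity argument shows that this succeeds whenever some bisimilar
automaton with $k$ clocks exists, however large its constants are. The resulting
algorithm runs in singly exponential time.
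\end{abstract}

\section{Introduction}

The cost of analysing a timed automaton (TA) \cite{AD} grows exponentially with
its number of clocks, so one would like to know how many clocks its behaviour
really requires. Guha, Narayan and Arun-Kumar \cite{GNA} proved that, when
behaviour is understood up to timed bisimilarity, an automaton with the least
number of clocks can be constructed in time doubly exponential in the number of
clocks of the input. We give a simpler proof, with a better bound. For a TA $A$
with $n$ clocks and constants at most $M$, our algorithm takes time
$|A|^{O(1)}(2nM)^{O(n)}$, and its output also has constants at most $M$.

The difficulty lies in minimality, because a competing automaton may have any
number of locations and arbitrarily large constants. We deal with it through one
observation. If a state of $A$ is bisimilar to a state of a competitor, then its
behaviour depends only on those clocks whose fractional parts occur in
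\emph{both} states (Lemma~\ref{lem:shared}). These fractional parts can be kept
in $k$ new clocks, where $k$ is the number of clocks of the competitor. A finite
search through regions then finds a way of keeping them without knowing the
competitor.

\textbf{Related work:}
Laroussinie, Larsen and Weise \cite{LLW} showed how to decide whether a bisimilar
automaton exists when both its number of clocks and its largest constant are
prescribed. They left open the case in which only the number of clocks is
prescribed. The solution in \cite{GNA} builds a pre-stable zone graph, splits
locations, merges guards and colours a graph of clocks. It argues minimality by
matching the bounding hyperplanes of two zone graphs along traces through their
corner points. We know of no other proof, and we use none of these steps. The
methods of \cite{DY,SK,YA} also reduce the number of clocks, but do not aim at
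the minimum over all bisimilar automata. For timed language equivalence the
problem is undecidable \cite{Fin,Tri}.

Our tools come from work on timed languages. The maps that we call warps are the
timed automorphisms of Boja\'nczyk and Lasota \cite{BL}, subject to a sign
condition. The closest argument to ours is that of Clemente, Lasota and
Pi\'orkowski \cite{CLP}, who use these maps to decide whether a one-clock
automaton can be determinized with a given number of clocks.
Lemmas~\ref{lem:warp} and~\ref{lem:shared} are counterparts, for bisimilarity, of
their invariance and least support properties, and resetting a clock whenever its
value is an integer is their greedy resetting. Games in which one player picks
regions and the other resets new clocks were used, with a prescribed largest
constant, for diagnosis \cite{BCD} and for determinization \cite{BSJK}. Our
pruning stage solves a game of this kind. What we add is a condition on the nodes
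of the game that makes it sound and complete for bisimilarity, with no bound on
the constants of the competitor.

Section~\ref{sec:ta} fixes notation and Section~\ref{sec:warps} proves three
lemmas about warps. Section~\ref{sec:red} gives the construction and proves the
theorem. Section~\ref{sec:conc} concludes.

\section{Timed Automata}\label{sec:ta}

A \emph{timed automaton} $A=(L,Act,l_0,C,E)$ has finite sets $L$ of locations,
$Act$ of actions, $C$ of clocks and $E$ of edges, and an initial location $l_0$.
An edge $(l,g,a,R,l')$ has a source $l$, a guard $g$, an action $a$, a set
$R\subseteq C$ of clocks to reset and a target $l'$. A \emph{guard} is a possibly
empty conjunction of constraints $x\bowtie c$ with $x\in C$, $c\in\mathbb{N}$ and
${\bowtie}\in\{<,\le,=,\ge,>\}$. This is the model of \cite{GNA}. Location
invariants are treated at the end of Section~\ref{sec:red}.

A \emph{state} is a pair $p=(l,v)$ of a location and a valuation
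$v:C\to\RR_{\ge0}$. The initial state is $(l_0,\mathbf{0})$. For every $d\ge 0$
there is a delay transition with label $d$ from $p$ to $p+d=(l,v+d)$. For every
edge $(l,g,a,R,l')$ with $v\models g$ there is a transition with label $a$ from
$p$ to $(l',v[R])$, where $v[R]$ is $v$ with the clocks in $R$ set to $0$.

A relation between states is a \emph{timed bisimulation} if, for each related
pair, every transition of either state is matched by an equally labelled
transition of the other, with related targets. We write $p\sim q$ if some timed
bisimulation relates $p$ and $q$, which may belong to different automata. This is
an equivalence relation. We write $A\sim B$ if the initial states of $A$ and $B$
are bisimilar.

From now on $A$ is a fixed TA with $n\ge1$ clocks, and $M\ge1$ is an integer that
bounds its constants. For real numbers, $s\doteq t$ means that $s=t$ or that both
exceed $M$. For valuations, $\doteq$ is read clock by clock. Delays and resets
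preserve $\doteq$, and the guards of $A$ respect it. Hence:

\begin{fact}\label{fact:cap}
If $(l,v)$ is a state of $A$ and $v\doteq v'$, then $(l,v)\sim(l,v')$.
\end{fact}

Divide $\RR_{\ge0}$ into the \emph{basic intervals}
$\{0\},(0,1),\{1\},\dots,\{M\},(M,\infty)$. Two valuations of a set of clocks lie
in the same \emph{region} if they put each clock in the same basic interval and
order the fractional parts of the clocks with value at most $M$ in the same way.
We use the following standard properties \cite{AD}.
\begin{itemize}
\item There are at most $m!\,2^m(2M+2)^m$ regions over $m$ clocks.
\item All valuations $u$ in a region $r$ satisfy the same guards with constants
at most $M$. The region of $u[R]$ depends only on $r$ and $R$, and is written
$r[R]$.
\item The sequence of regions visited by $u+d$, as $d$ grows from $0$, is the
same for all $u\in r$. Its members are the \emph{time successors} of $r$. Their
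union, written $\fut r$, contains $r$ and is closed under delays.
\end{itemize}

The construction uses a set $Y$ of new clocks, disjoint from $C$. We write a
valuation of $C\cup Y$ as $(v,w)$, with $v$ on $C$ and $w$ on $Y$. For a region
$r$ over $C\cup Y$, the guard $\gamma(r)$ over $Y$ states that each clock of $Y$
lies in the basic interval that $r$ assigns to it.

\section{Warps}\label{sec:warps}

\begin{definition}
A \emph{warp} is a continuous, strictly increasing map $\pi:\RR\to\RR$ with
$\pi(0)\ge0$ and $\pi(t+1)=\pi(t)+1$ for all $t$. It acts on valuations by
$(\pi v)(x)=\pi(v(x))$ and on states by $\pi(l,v)=(l,\pi v)$.
\end{definition}

The delays $t\mapsto t+d$ are warps, and so are compositions and convex
combinations of warps. Warps can be built by interpolation. Let $D\supseteq\ZZ$
be a finite union of cosets of $\ZZ$. Then every strictly increasing $f:D\to\RR$
with $f(0)\ge 0$ and $f(t+1)=f(t)+1$ extends piecewise linearly to a warp.

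Warps describe regions as follows:
\begin{equation}\label{eq:reg}
u,u' \text{ lie in one region}
\iff u'\doteq\pi u \text{ for some warp $\pi$ with $\pi(0)=0$.}
\end{equation}
Indeed, such a warp fixes the integers, so it preserves basic intervals and the
order of fractional parts. Conversely, interpolate the map that fixes the
integers and sends $u(x)+j$ to $u'(x)+j$ whenever $u(x)\le M$ and $j\in\ZZ$.

\begin{lemma}\label{lem:reg}
Let $r$ be a region over $C\cup Y$, and let $(v_0,w_0)\in r$ and
$(v,w)\in\fut r$.
\begin{enumerate}
\item[(a)] There is a warp $\pi$ with $(v,w)\doteq\pi(v_0,w_0)$.
\item[(b)] If $r'$ is a time successor of $r$ and $w\models\gamma(r')$, then
$(v',w)\in r'$ for some $v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $d\ge0$ such that $(v_0,w_0)+d$ lies in the region of $(v,w)$. For (a),
compose the delay $d$ with the warp given by \eqref{eq:reg}.

For (b), choose $d'\ge0$ with $(v_0,w_0)+d'\in r'$. Both $w_0+d$ and $w_0+d'$
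satisfy $\gamma(r')$. So no clock of $Y$ changes its basic interval between these
two instants, and those with value at most $M$ keep the order of their fractional
parts. Thus $w$, $w_0+d$ and $w_0+d'$ lie in one region over $Y$. By
\eqref{eq:reg}, $w\doteq\pi(w_0+d')$ for a warp with $\pi(0)=0$. Put
$v'=\pi(v_0+d')$. By \eqref{eq:reg} again, $(v',w)\in r'$. \qed
\end{proof}

The next lemma holds for states of arbitrary timed automata, whatever their
constants.

\begin{lemma}\label{lem:warp}
If $p\sim q$, then $\pi p\sim\pi q$ for every warp $\pi$.
\end{lemma}
\begin{proof}
We check that the pairs $(\pi p,\pi q)$, with $p\sim q$ and $\pi$ a warp, form a
timed bisimulation. A delay $d$ only replaces $\pi$ by the warp $\pi+d$.

For actions, put $d=-\pi^{-1}(0)\ge0$ and $\rho(t)=\pi(t-d)$. Then
$\pi p=\rho(p+d)$, $\pi q=\rho(q+d)$ and $p+d\sim q+d$. The warp $\rho$ fixes the
integers, so it preserves the truth value of every guard and commutes with
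resets. Hence the $a$-successors of $\pi p$ and $\pi q$ are the images under
$\rho$ of the $a$-successors of $p+d$ and $q+d$, and these match each other up to
$\sim$. \qed
\end{proof}

We also need the classical algorithm for timed bisimilarity.

\begin{fact}[\v{C}er\=ans \cite{Cer}]\label{fact:cer}
Whether two states $(l,v)$ and $(l',v')$ of $A$ are bisimilar depends only on
$l$, $l'$ and the region $r$ of $(v,v')$ over two disjoint copies of $C$. The
triples $(l,l',r)$ for which they are bisimilar can be computed in time
polynomial in $|A|$ and the number of these regions.
\end{fact}

The first statement also follows at once from \eqref{eq:reg},
Lemma~\ref{lem:warp} and Fact~\ref{fact:cap}. For the second, start with all
triples. Delete a triple if one of its time successors has been deleted, or if
one side has an enabled edge that the other cannot match into a remaining triple,
and repeat until nothing changes.

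We come to the key lemma. It says that only the fractional parts shared by two
bisimilar states matter.

\begin{lemma}\label{lem:shared}
Let a state $(l,v)$ of $A$ be bisimilar to a state $(m,u)$ of any TA. Let $U$ be
the set of reals that differ by an integer from some clock value of $u$. If two
warps $\pi_0,\pi_1$ satisfy $\pi_0(v(x))\doteq\pi_1(v(x))$ whenever $v(x)\in U$,
then $(l,\pi_0v)\sim(l,\pi_1v)$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$ let $\pi_\lambda$ be the warp
$(1-\lambda)\pi_0+\lambda\pi_1$. Since $[0,1]$ is connected, it suffices to show
that the bisimilarity class of $(l,\pi_\lambda v)$ is locally constant in
$\lambda$.

Fix $\lambda$, and let $D=U\cup\ZZ\cup(v(C)+\ZZ)$. For $\mu\in[0,1]$ consider the
map on $D$ that equals $\pi_\mu$ on $U$ and $\pi_\lambda$ on $D\setminus U$. It
commutes with adding $1$ and is nonnegative at $0$. For this map to be strictly
increasing, finitely many strict inequalities must hold, one for each pair of
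consecutive points of $D\cap[0,1]$. They hold for $\mu=\lambda$, hence for all
$\mu$ close enough to $\lambda$. For such $\mu$, extend the map to a warp $\rho$.

By construction $\rho u=\pi_\mu u$. Also $\rho v\doteq\pi_\lambda v$. This is
clear at the clocks with $v(x)\notin U$. At the others, both values lie between
$\pi_0(v(x))$ and $\pi_1(v(x))$, which are equal or both exceed $M$. Now
Fact~\ref{fact:cap} and two uses of Lemma~\ref{lem:warp} give
\[
(l,\pi_\lambda v)\sim(l,\rho v)\sim(m,\rho u)=(m,\pi_\mu u)\sim(l,\pi_\mu v),
\]
as required. \qed
\end{proof}

\section{Clock Reduction}\label{sec:red}

Fix $k\ge 0$ and a set $Y$ of $k$ new clocks. A \emph{node} is a pair $(l,r)$,
where $l\in L$ and $r$ is a region over $C\cup Y$. The \emph{initial node} is
$(l_0,\{\mathbf{0}\})$. We try to build a TA $B_k$ with clocks $Y$ in three
stages.

\textbf{Stage 1: Selecting nodes.}
Call a node $(l,r)$ \emph{determined} if
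\[
(v,w)\in\fut r \ \text{ and }\ (v',w)\in\fut r
\quad\text{imply}\quad (l,v)\sim(l,v').
\]
At such a node the new clocks fix the state of $A$ up to bisimilarity. This stage
computes the set of determined nodes.

\textbf{Stage 2: Pruning.}
A \emph{move} of a node $(l,r)$ is a pair $(r',e)$, where $r'$ is a time
successor of $r$ and $e=(l,g,a,R,l')$ is an edge of $A$ with $r'\models g$. The
\emph{outcomes} of this move are the nodes $(l',r'[R\cup S])$ for $S\subseteq Y$.
A set of nodes is \emph{closed} if every move of each of its nodes has an outcome
in the set.

Starting from the determined nodes, repeatedly delete any node that has a move
with no remaining outcome. What is left is the largest closed set $W_k$ of
determined nodes. We say that $k$ \emph{succeeds} if $W_k$ contains the initial
node.

\textbf{Stage 3: Dropping the old clocks.}
If $k$ succeeds, let $B_k$ be the TA with clocks $Y$ whose locations are the
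nodes in $W_k$ and whose initial location is the initial node. It has the edge
\[
\bigl((l,r),\ \gamma(r'),\ a,\ S,\ (l',r'[R\cup S])\bigr)
\]
for each $(l,r)\in W_k$, each move $(r',e)$ of $(l,r)$ with $e=(l,g,a,R,l')$, and
each $S\subseteq Y$ whose outcome lies in $W_k$.

\begin{lemma}\label{lem:sound}
If $k$ succeeds, then $A\sim B_k$.
\end{lemma}
\begin{proof}
Relate a state $p$ of $A$ to a state $q=((l,r),w)$ of $B_k$ if $p\sim(l,v)$ for
some $v$ with $(v,w)\in\fut r$. The initial states are related, and delays
preserve the relation. Let $p$ and $q$ be related through $v$.

Suppose that $p\xrightarrow{a}p'$. Then $A$ has an edge $e=(l,g,a,R,l')$ with
$v\models g$ and $p'\sim(l',v[R])$. Let $r'$ be the region of $(v,w)$. Then
$(r',e)$ is a move of $(l,r)$, so some $S$ gives an outcome in $W_k$. Since
$w\models\gamma(r')$, the state $q$ has an $a$-transition to
$((l',r'[R\cup S]),w[S])$. This state is related to $p'$ through $v[R]$.

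Suppose that $q\xrightarrow{a}q'$ along the edge given by a move $(r',e)$ and a
set $S$, where $e=(l,g,a,R,l')$. Then $w\models\gamma(r')$, so by
Lemma~\ref{lem:reg}(b) there is $v'$ with $(v',w)\in r'$. As $(l,r)$ is
determined, $p\sim(l,v)\sim(l,v')$. As $v'\models g$, there is a transition
$p\xrightarrow{a}p'$ with $p'\sim(l',v'[R])$. Then $p'$ is related to $q'$
through $v'[R]$. \qed
\end{proof}

\begin{lemma}\label{lem:time}
For $k\le n$, the three stages take time $|A|^{O(1)}(2nM)^{O(n)}$.
\end{lemma}
\begin{proof}
There are $(2nM)^{O(n)}$ regions over at most $3n$ clocks. To test whether
$(l,r)$ is determined, enumerate the regions of triples $(v,v',w)$ over two
copies of $C$ and one of $Y$. Each of them fixes the regions of $(v,w)$, $(v',w)$
and $(v,v')$. It therefore tells us whether the first two lie in $\fut r$ and, by
Fact~\ref{fact:cer}, whether $(l,v)\sim(l,v')$. Stages~2 and~3 are polynomial in
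the number of nodes, moves and sets $S$. \qed
\end{proof}

\textbf{Proof of minimality.}
It remains to show that the construction does as well as any competitor. We let
the new clocks copy the fractional parts of the competitor's clocks, and we reset
them whenever this does not disturb the copy.

\begin{lemma}\label{lem:complete}
If $A\sim B$ for some TA $B$ with $k$ clocks, then $k$ succeeds.
\end{lemma}
\begin{proof}
Name the clocks of $B$ by the elements of $Y$. Call a triple $(l,v,w)$
\emph{covered} if $B$ has a state $(m,u)\sim(l,v)$ such that, for all $x\in C$
and $y\in Y$,
\begin{enumerate}
\item[(i)] $u(y)-w(y)$ is an integer, and
\item[(ii)] if $v(x)-w(y)$ is an integer, then it is nonnegative.
\end{enumerate}
Let $W$ be the set of nodes $(l,r)$ such that $(l,v,w)$ is covered for some
$(v,w)\in r$. The initial node is in $W$, because $A\sim B$. We show that $W$ is
a closed set of determined nodes, which gives $W\subseteq W_k$. Take
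$(l,r)\in W$, with $(v,w)\in r$ and $(m,u)$ as above.

\emph{The node is determined.} Let $(v_0,w')$ and $(v_1,w')$ lie in $\fut r$. By
Lemma~\ref{lem:reg}(a) there are warps $\pi_0,\pi_1$ with
$(v_i,w')\doteq\pi_i(v,w)$. In particular $\pi_0w\doteq\pi_1w$. Suppose that
$v(x)$ differs from $u(y)$ by an integer. By (i) and (ii), $v(x)=w(y)+c$ for an
integer $c\ge0$, and so
\[
\pi_0(v(x))=\pi_0(w(y))+c\ \doteq\ \pi_1(w(y))+c=\pi_1(v(x)).
\]
Thus Lemma~\ref{lem:shared} applies. Together with Fact~\ref{fact:cap} it gives
$(l,v_0)\sim(l,\pi_0v)\sim(l,\pi_1v)\sim(l,v_1)$.

\emph{Every move has an outcome in $W$.} Let $(r',e)$ be a move of $(l,r)$, with
$e=(l,g,a,R,l')$. Adding the same delay to $u$, $v$ and $w$ preserves (i), (ii)
and bisimilarity, so we may assume that $(v,w)\in r'$. The state $(m,u)$ matches
the transition of $(l,v)$ along $e$, and reaches a state
$(m',u[T])\sim(l',v[R])$. Put
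\[
S=T\cup\{y\in Y: w(y)\in\ZZ\}.
\]
We check (i) and (ii) for $u[T]$, $v[R]$ and $w[S]$. If $y\in S$, then
$w[S](y)=0$ and $u[T](y)$ is an integer, so both conditions hold for $y$. If
$y\notin S$, then $u(y)$ and $w(y)$ are unchanged, so (i) holds. In this case
$w(y)$ is not an integer, so a clock $x$ with $v[R](x)-w(y)\in\ZZ$ has not been
reset, and (ii) is inherited. Hence $(l',v[R],w[S])$ is covered, and the outcome
$(l',r'[R\cup S])$ lies in $W$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Given a TA $A$ with $n\ge1$ clocks and constants at most $M\ge 1$, one can
construct a TA that is timed bisimilar to $A$ and has the least number of clocks
among all TAs timed bisimilar to $A$. Its constants are at most $M$. The
construction takes time $|A|^{O(1)}(2nM)^{O(n)}$, which is singly exponential in
$n$, and hence within the doubly exponential bound of \cite{GNA}.
\end{theorem}
\begin{proof}
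Try $k=0,1,2,\dots$ and output $B_k$ for the first $k$ that succeeds. Since
$A\sim A$, Lemma~\ref{lem:complete} shows that this $k$ is at most $n$. The
output is bisimilar to $A$ by Lemma~\ref{lem:sound}. No bisimilar TA has fewer
clocks, by Lemma~\ref{lem:complete}. The time bound follows from
Lemma~\ref{lem:time}. \qed
\end{proof}

\begin{remark}\label{rem:M}
No algorithm avoids a polynomial dependence on $M$. Take one location with one
$a$-loop that has guard $x=1\wedge z\le M$ and resets $x$. This TA can perform
$a$ at times $1,\dots,M$ in turn, and at no other time, so one clock is necessary
and sufficient. Follow this run in a bisimilar one-clock TA. Each edge used is
enabled only for an instant, so its guard fixes the clock value, and the edge
fixes the state it leads to. The $M$ states reached allow different numbers of
further actions. The output therefore has at least $M$ edges.
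\end{remark}

\textbf{Location invariants.}
Theorem~\ref{thm:main} extends to the model in which each location $l$ carries a
guard $I(l)$ as an invariant. Call $(l,v)$ \emph{valid} if $v\models I(l)$. The
transition system is now restricted to valid states, and the initial state is
assumed valid.

Form a TA $A^\circ$ without invariants as follows. Strengthen each guard so that
its edge leads only from valid states to valid states. At each $l$ add a loop
with guard $I(l)$, a fresh action $\iota$ and no resets. A state is valid exactly
when it enables $\iota$. Invariants are convex, so a state that has become
invalid through a delay never enables an action again. Hence $A\sim B$ implies
$A^\circ\sim B^\circ$. It is therefore enough to compute $B_k$ for $A^\circ$ and
to turn it into a TA with invariants that has the same clocks and is bisimilar to
$A$.

Keep the nodes $(l,r)$ of $B_k$ with $r\models I(l)$, which include all reachable
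ones. Let $r^*$ be the last time successor of $r$ that satisfies $I(l)$, and let
the invariant $J$ of $(l,r)$ consist of the upper bounds in $\gamma(r^*)$. We
claim that, for $(v,w)\in\fut r$, we have $v\models I(l)$ if and only if
$w\models J$. If the region of $(v,w)$ is not later than $r^*$, both hold. If it
is later, then $v\not\models I(l)$. In that case $w\models J$ would imply
$w\models\gamma(r^*)$, and Lemma~\ref{lem:reg}(b) would give $v'$ with
$(v',w)\in r^*$. Since the node is determined, $(l,v)\sim(l,v')$ in $A^\circ$,
although only the second state enables $\iota$. This proves the claim. So the
relation in the proof of Lemma~\ref{lem:sound} preserves validity in both
directions. After the $\iota$-edges are deleted, its restriction to valid states
is the required bisimulation.

\section{Conclusion}\label{sec:conc}

Clock minimization up to timed bisimilarity reduces to pruning a region graph
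over old and new clocks. The competitor is never transformed or put into a normal
form. It only supplies the fractional parts that the new clocks must remember,
and Lemma~\ref{lem:shared} shows that these are enough. The proof also shows that
larger constants never save a clock, so the question of \cite{LLW} has the same
answer whether or not the constants are bounded by those of the input. With
constants written in binary, the algorithm runs in exponential time, and by
Remark~\ref{rem:M} the output can have exponential size. We have made no attempt
to minimize the number of locations.

\end{document}
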